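\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{O}}
\newcommand{\ps}{\mathcal{M}}
\newcommand{\si}{\mathcal{S}}
\newcommand{\nh}{\mathcal{N}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}
\newcommand{\proofof}[1]{\noindent\textsc{Proof of #1.} }
\newcommand{\step}[2]{\par\medskip\noindent\textsc{Step #1:} {\itshape #2}}
\newcommand{\article}[3]{\textsc{#1}, {\itshape #2}, #3.}

\begin{document}

\title{Recurrent Lorentz gases:\\ ergodicity via bounded variation}
\author{Claude}
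\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lenci's theorem that a
recurrent planar Lorentz gas with finite horizon and uniformly regular
scatterers is ergodic. We show that invariant sets have locally finite
perimeter, and then that hyperbolicity forces this perimeter to vanish.
No invariant manifolds, absolute continuity or local ergodicity theorem
are used.
\end{abstract}

\section{Introduction}
\label{sec-intro}

A planar Lorentz gas (LG) consists of infinitely many disjoint, bounded,
strictly convex scatterers $\Sc_\alpha$, $\alpha\in\mathcal I$, and of a
point particle that travels among them at unit speed and bounces off
them specularly. No periodicity is required of the array. The natural
invariant measure is infinite, so Poincar\'e recurrence is not
automatic.

The ergodic theory of the model began with the periodic case. Sinai
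\cite{s} proved that the quotient billiard on the torus is ergodic. For
the gas in the plane, with finite horizon, Sim\'anyi \cite{si} reduced
ergodicity to recurrence, which Schmidt \cite{sch} and Conze \cite{co}
later established. Lenci \cite{l1} then removed periodicity: he showed
that a recurrent LG is ergodic when curvature and free path stay away
from zero and infinity. Many aperiodic recurrent gases are constructed
in \cite{l1,l2}, and Canestrari and Lenci \cite{cl} have recently gone
on to prove K-mixing.

The proof in \cite{l1} follows the classical theory of dispersing
billiards. One builds local stable and unstable manifolds, controls
their distortion, proves their absolute continuity \cite{ks}, and joins
typical points by chains of them, using the local ergodicity theorem
\cite{sc,lw}. The last two steps are long, and \cite{l1} explains how to
adapt them rather than reproducing them. We know of no earlier proof
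that avoids invariant manifolds and absolute continuity, even on the
torus; see \cite{cm} for a full account of that case.

\medskip

Here we prove Lenci's theorem (Theorem \ref{thm-erg}) without this
machinery. The argument has two halves.

First, \emph{an invariant set has finite perimeter over each scatterer}
(Proposition \ref{prop-bv}). Its indicator can be approximated by
functions of the remote future, and also by functions of the remote
past. These vary little along the contracting and the expanding
direction, respectively. The slopes of the two directions are given by
an explicit series, whose terms can be differentiated and summed in
$L^1$. This is enough to turn the two directional bounds into a bound on
the whole gradient.

Second, \emph{the perimeter is zero} (Proposition \ref{prop-zero}).
Otherwise a piece of boundary would be stretched exponentially, forward
or backward in time, while in $n$ collisions it can reach only $O(n^2)$
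scatterers.

We take from the literature only the elementary facts on the billiard
map recalled in Section \ref{sec-prel}, and the first properties of
functions of bounded variation.

\medskip

One point about the hypotheses must be made explicit. The scatterers of
\cite{l1} are `smooth', and it is not said how their smoothness may vary
with $\alpha$. The proof given there does depend on this. Its distortion
estimate, at the end of \cite[\S3]{l1}, bounds a logarithmic derivative
of the differential of the billiard map in terms of the collision angle
alone, along an entire semiorbit. Since the differential contains the
curvature $k$, this presupposes a bound on $k'$ common to all
scatterers. We state the requirement, and need less: the total variation
of the curvature may be unbounded, provided it grows subexponentially
with the distance from the origin, cf.\ (\ref{cond-v}). If `smooth' is
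read as allowing arbitrarily fast growth, the additional gases are
covered neither by our argument nor, as far as we can see, by that of
\cite{l1}.

\medskip

Several ingredients are borrowed. Comparing future and past is Hopf's
idea \cite{h1}. The series for the contracting direction is a discrete
version of his construction in \cite{h2}, and is equivalent to Sinai's
continued fraction. Inducing on one scatterer, and playing the quadratic
growth of the gas against exponential rates, both come from \cite{l1}.
The transversality of singularities to the cones is the `proper
alignment' of \cite{lw}. Our mollification step is an elementary case of
the commutator estimate of DiPerna and Lions \cite{dl}. Bounded
variation has been used in dynamics since Lasota and Yorke \cite{ly};
see \cite{bl} for Anosov maps. Finally, analytic proofs of ergodicity
have recently appeared for irrational triangular billiards \cite{oai}
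and for nonpositively curved surfaces \cite{rrw}. They rely on Fourier
analysis in the velocity, which we do not use, but \cite{oai} shares our
plan of proving first that invariant functions have some regularity and
then that their derivatives vanish.

Section \ref{sec-prel} fixes the notation and the class of gases.
Section \ref{sec-hyp} contains the estimates on the contracting
direction, and Section \ref{sec-erg} the proof of ergodicity.

\section{Preliminaries}
\label{sec-prel}

Each scatterer is a bounded open convex set whose boundary is a $C^3$
curve of length $L_\alpha$ and curvature $k$. A collision is recorded by
the arc length $r$ of the point of impact and the angle $\ph$ between
the outgoing velocity and the outer normal, oriented as in
\cite[Ch.~2]{cm}. (The angle used in \cite{l1} is $\pi/2-\ph$.) Omitting
the tangential collisions, a null set, we obtain the phase space
\[
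 \ps=\bigsqcup_{\alpha}\ps_\alpha,\qquad
 \ps_\alpha=(\R/L_\alpha\mathbb Z)\times(-\pi/2,\pi/2).
\]
For $x=(r,\ph)$ we write
\[
 c=\cos\ph,\qquad dx=dr\,d\ph,\qquad d\mu=c\,dx.
\]
Norms, distances and gradients on $\ps_\alpha$ are Euclidean in
$(r,\ph)$.

Let $\tau(x)$ be the distance that the particle covers before it next
touches a scatterer, and let $\si$ be the set of those $x$ for which
this contact is tangential. We use the following standard facts
\cite[Ch.~2]{cm}. The set $\si$ is closed and null. The billiard map $T$
is a $\mu$-preserving $C^2$ diffeomorphism of $\ps\setminus\si$ onto an
open set of full measure. The involution $I(r,\ph)=(r,-\ph)$ conjugates
$T$ to $T^{-1}$. Lastly, if a subscript $j$ denotes evaluation at
$x_j=T^jx$, then
\begin{equation}
 DT=-\frac1{c_1}
 \begin{pmatrix}
  \tau k+c & \tau\\
  \tau kk_1+kc_1+k_1c & \tau k_1+c_1
 \end{pmatrix},
 \qquad \det DT=\frac{c}{c_1}>0.
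 \label{dmap}
\end{equation}
We denote by $U_n$ the open set, of full measure, on which
$x_0,\dots,x_{n-1}\notin\si$. It is the domain of $T^n$.

\begin{definition}
The gas is \emph{recurrent} if, whatever the measurable set $A$, almost
all points of $A$ visit $A$ again at some positive time.
\end{definition}

In that case the first return map to $\ps_\alpha$ is defined almost
everywhere and preserves the restriction of $\mu$ \cite[\S1.5]{a}.

Put $V_\alpha=1+\int_0^{L_\alpha}|k'|\,dr$. We call $\mathcal X$ the
class of recurrent LGs that satisfy, for some positive
$k_m,k_M,\tau_m,\tau_M$,
\begin{gather}
 k_m\le k\le k_M,\qquad \tau_m\le\tau\le\tau_M, \label{cond}\\
 \log V_\alpha=o\big(\mathrm{dist}(0,\Sc_\alpha)\big)
 \quad\text{as }\ \mathrm{dist}(0,\Sc_\alpha)\to\infty. \label{cond-v}
\end{gather}
The bounds (\ref{cond}) are those of \cite{l1}. Condition (\ref{cond-v})
is the smoothness requirement discussed in the Introduction; it holds in
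particular if $k'$ is bounded. From now on $C$ stands for positive
constants that depend only on the four numbers in (\ref{cond}), and
\[
 \lambda=1+2k_m\tau_m>1.
\]

By (\ref{cond}), $L_\alpha\le2\pi/k_m$ and distinct scatterers are at
least $\tau_m$ apart. Call two scatterers \emph{neighbors} if their
distance is at most $\tau_M$. Let $\nh_n(\alpha)$ be the set of indices
reached from $\alpha$ in at most $n$ steps from neighbor to neighbor.
Then $\#\nh_n(\alpha)\le C(n+1)^2$, and $T^n$ sends
$U_n\cap\ps_\alpha$ into $\bigcup_{\beta\in\nh_n(\alpha)}\ps_\beta$. Set
\[
 W_n(\alpha)=\sum_{\beta\in\nh_n(\alpha)}V_\beta,\qquad
 K_\alpha=\sum_{n\ge0}\lambda^{-n}W_n(\alpha)\ge1.
\]
By (\ref{cond-v}), $W_n(\alpha)=e^{o(n)}$ for each $\alpha$, so
$K_\alpha$ is finite. Since $\nh_j(\beta)\subseteq\nh_{n+j}(\alpha)$ for
$\beta\in\nh_n(\alpha)$, we also have
\begin{equation}
 \lambda^{-n}\sum_{\beta\in\nh_n(\alpha)}K_\beta
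 \le C(n+1)^2\sum_{j\ge n}\lambda^{-j}W_j(\alpha)\longrightarrow0
 \qquad(n\to\infty).
 \label{growth}
\end{equation}
This is the only use we make of (\ref{cond-v}).

\medskip

We turn to the singularities. From each point of $\partial\Sc_\alpha$
there issue two rays tangent to a given neighbor. Their angles (mod
$2\pi$) describe two $C^2$ graphs $\ph=\phi(r)$, with
\[
 \phi'=-k-\ell^{-1}\cos\phi,
\]
where $\ell\ge\tau_m$ is the distance to the point of tangency. Hence
$\si\cap\ps_\alpha$ is contained in at most $C$ graphs, which satisfy
$|\phi'|\le C$ everywhere and $\phi'<0$ inside $\ps_\alpha$. In
particular its $\eps$-neighborhood has area at most $C\eps$. The
Lipschitz cutoff
\[
 \chi_\eps(x)=\min\big\{1,\,(d(x,\si)/\eps-1)_+\big\}
\]
therefore satisfies
\begin{equation}
 \int_{\ps_\alpha}|\nabla\chi_\eps|\,dx\le C
 \qquad\text{for all }\alpha\text{ and }\eps.
 \label{cutoff}
\end{equation}
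Observe that $\chi_\eps=1$ wherever $\chi_{2\eps}>0$. Define
\[
 P_n^\eps(x)=\prod_{j=0}^{n-1}\chi_\eps(x_j)\ \text{ on }U_n,
 \qquad P_n^\eps=0\ \text{ off }U_n.
\]
This function tends to $1$ on $U_n$ as $\eps\to0$. It vanishes near each
point outside $U_n$, as one sees by looking at the first $j$ with
$x_j\in\si$. So, for every $F\in C^1(U_n)$, the product $P_n^\eps F$,
extended by zero, is locally Lipschitz on $\ps$.

\section{Hyperbolicity}
\label{sec-hyp}

In place of the stable foliation we use a vector field that is
contracted for $n$ steps and has an $L^1$ gradient bounded independently
of $n$. Recurrence plays no role in this section.

\begin{lemma}
\label{lemma-field}
Fix $\alpha$, $n\ge1$ and $\eps>0$, and let $P=P_n^{2\eps}$. There is a
locally Lipschitz function $u:\ps_\alpha\to[k_m,C]$ such that the vector
field $Z=\partial_r-u\,\partial_\ph$ satisfies:
\begin{itemize}
\item[(a)] $|DT^jZ|\le C\lambda^{-j}c/c_j$ on $\{P>0\}$, for
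$0\le j\le n$;
\item[(b)] $\displaystyle\int_{\ps_\alpha}\big(|\nabla u|+|ZP|\big)\,dx
\le CK_\alpha$.
\end{itemize}
\end{lemma}

We first need some linear algebra along one orbit. Given a tangent
vector $v$ at $x\in U_n$, write $DT^jv=(dr_j,d\ph_j)$ and introduce the
Jacobi coordinates
\[
 \xi_j=(-1)^jc_j\,dr_j,\qquad \omega_j=(-1)^j(k_j\,dr_j+d\ph_j).
\]
With $R_j=2k_j/c_j$, formula (\ref{dmap}) becomes
\begin{equation}
 \xi_{j+1}=\xi_j+\tau_j\omega_j,\qquad
 \omega_{j+1}=\omega_j+R_{j+1}\xi_{j+1}.
 \label{jacobi}
\end{equation}
Define $A_j,B_j$ by $\xi_j=A_j\xi_0+B_j\omega_0$; thus $A_1=1$ and
$B_1=\tau_0$. For $j\ge1$, they are positive polynomials in
$\tau_0,\dots,\tau_{j-1},R_1,\dots,R_{j-1}$, with \emph{nonnegative
coefficients} and of \emph{degree at most one in each variable}.

For the initial data $(\xi_0,\omega_0)=(0,1)$, (\ref{jacobi}) gives
$\omega_j\ge R_jB_j$, whence $B_{j+1}\ge(1+\tau_jR_j)B_j$. So, for
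$j\ge1$,
\begin{equation}
 B_{j+1}\ge\lambda B_j,\qquad B_j\ge\lambda^j/C,\qquad
 B_j/c_j\le CB_{j+1}.
 \label{b-grow}
\end{equation}
Both shears in (\ref{jacobi}) have determinant one, and therefore
$A_jB_{j+1}-A_{j+1}B_j=\tau_j$. It follows that
\begin{equation}
 b_n:=\frac{A_n}{B_n}
 =\frac1{\tau_0}-\sum_{j=1}^{n-1}\frac{\tau_j}{B_jB_{j+1}}
 \in(0,1/\tau_m].
 \label{series}
\end{equation}
We call a vector $(dr,d\ph)$ \emph{increasing} if $dr\,d\ph\ge0$.

\begin{lemma}
\label{lemma-lin}
Let $x\in U_n$ and $1\le j\le n$. Then:
\begin{itemize}
\item[(a)] $\|DT^j\|\le CB_j/c_j$;
\item[(b)] if $v$ is increasing, so is $DT^jv$, and
$|dr_j|\ge\lambda^j|v|/C$;
\item[(c)] the vector $Z_n=\partial_r-(k+cb_n)\partial_\ph$ satisfies
$|DT^jZ_n|\le C\lambda^{-j}c/c_j$.
\end{itemize}
\end{lemma}

\proofof{Lemma \ref{lemma-lin}} By (\ref{jacobi}),
$(-1)^jd\ph_j=(\xi_j-\xi_{j-1})/\tau_{j-1}+k_j\xi_j/c_j$. Thus
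\begin{equation}
 |DT^jv|\le C\big(|\xi_{j-1}|+|\xi_j|\big)/c_j.
 \label{norm}
\end{equation}
For a unit vector, $|\xi_0|,|\omega_0|\le C$ and
$|\xi_j|=B_j|b_j\xi_0+\omega_0|\le CB_j$, which proves (a).

The entries of $-DT$ are positive, so increasing vectors stay
increasing. For such a vector $\xi_0\omega_0\ge0$ and
$|\omega_0|\ge|v|/C$. Hence
$|dr_j|\ge|\xi_j|\ge B_j|\omega_0|\ge\lambda^j|v|/C$, which is (b).

For $v=Z_n$ we have $(\xi_0,\omega_0)=(c,-cb_n)$, so
$\xi_j=cB_j(b_j-b_n)$. By (\ref{series}) and (\ref{b-grow}),
$0\le b_j-b_n\le C/B_j^2$. Therefore $|\xi_j|\le C\lambda^{-j}c$, also
for $j=0$, and (c) follows from (\ref{norm}).
\qed

\proofof{Lemma \ref{lemma-field}} We cut off the series (\ref{series})
term by term:
\begin{equation}
 b=\frac{P_1^\eps}{\tau_0}
   -\sum_{j=1}^{n-1}P_{j+1}^\eps\,\frac{\tau_j}{B_jB_{j+1}},
 \qquad u=k+cb.
 \label{def-u}
\end{equation}
These functions are locally Lipschitz. From (\ref{series}) and
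$1\ge P_1^\eps\ge P_2^\eps\ge\cdots\ge0$ we get $0\le b\le1/\tau_m$, so
$k_m\le u\le C$. On $\{P>0\}$ all the cutoffs in (\ref{def-u}) equal
$1$, and $Z=Z_n$. Assertion (a) is thus Lemma \ref{lemma-lin}(c), the
case $j=0$ being trivial.

For (b), let
\[
 H=\frac{1+|k'|+|\nabla\chi_\eps|+|\nabla\chi_{2\eps}|}{c},\qquad
 H_j=H\circ T^j,\qquad
 \bar H=\sum_{j\ge0}\lambda^{-j}H_j.
\]
The denominator of $H$ cancels the density of $\mu$, so (\ref{cutoff})
gives $\int_{\ps_\beta}H\,d\mu\le CV_\beta$. By the invariance of $\mu$,
$\int_{\ps_\alpha}H_j\,d\mu\le CW_j(\alpha)$, and therefore
\[
 \int_{\ps_\alpha}c\,\bar H\,dx\le CK_\alpha.
\]
It is then enough to prove that $|ZP|$ and $|\nabla u|$ are at most
$Cc\bar H$ almost everywhere.

On $\{P=0\}$ we have $\nabla P=0$ a.e. On $\{P>0\}$, by (a),
\[
 |ZP|\le\sum_{j<n}|\nabla\chi_{2\eps}|(x_j)\,|DT^jZ|\le Cc\bar H.
\]

To treat $u$, fix $0\le j<n$ and let $0\le i\le j$. By Lemma
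\ref{lemma-lin}(a) and (\ref{b-grow}),
\[
 \|DT^i\|\le CB_{j+1},\qquad \|DT^{i+1}\|\le CB_{j+1}/c_{i+1}.
\]
Moreover $|\nabla\log(2k/c)|\le CH$. Also
$|d\tau_i|\le|dr_i|+|dr_{i+1}|$, because $\tau_i$ is the distance
between two consecutive points of impact. The chain rule now gives
\[
 Q_j:=\sum_{i=0}^{j}\Big(|\nabla(\chi_\eps\circ T^i)|
   +|\nabla\log R_i|+|\nabla\log\tau_i|\Big)
 \le CB_{j+1}\sum_{i=0}^{j+1}H_i.
\]
A polynomial $B$ in positive variables $z_i$, with nonnegative
coefficients and of degree at most one in each of them, satisfies
$0\le z_i\,\partial B/\partial z_i\le B$. Consequently, for $j\ge1$,
each of
\[
 |\nabla\log B_j|,\quad|\nabla\log B_{j+1}|,\quad
 |\nabla\log\tau_j|,\quad|\nabla P_{j+1}^\eps|
\]
is at most $Q_j$. The $j$-th term of the sum in (\ref{def-u}) thus has
gradient at most
\[
 \frac{4\tau_jQ_j}{B_jB_{j+1}}\le C\lambda^{-j}\sum_{i=0}^{j+1}H_i.
\]
Likewise $|\nabla(P_1^\eps/\tau_0)|\le2Q_0/\tau_0\le C(H_0+H_1)$.
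Summing over $j$, we find $|\nabla b|\le C\bar H$. Finally,
$|\nabla u|\le|k'|+b+c|\nabla b|\le Cc\bar H$.
\qed

\section{Ergodicity}
\label{sec-erg}

\begin{definition}
The gas is \emph{ergodic} if $\mu(T^{-1}A\,\triangle\,A)=0$ implies
$\mu(A)=0$ or $\mu(\ps\setminus A)=0$.
\end{definition}

\begin{theorem}
\label{thm-erg}
Every Lorentz gas in $\mathcal X$ is ergodic.
\end{theorem}

The theorem will follow from two propositions. In both,
$f:\ps\to[0,1]$ is a measurable function with $f\circ T=f$ almost
everywhere, and $Df$ is its gradient in the sense of distributions. Note
that $f\circ I$ is invariant as well.

\begin{proposition}
\label{prop-bv}
$Df$ is a vector measure, and its total variation satisfies
$|Df|(\ps_\alpha)\le CK_\alpha$ for every $\alpha$.
\end{proposition}

\begin{proposition}
\label{prop-zero}
$Df=0$.
\end{proposition}

\proofof{Proposition \ref{prop-bv}} Fix $\alpha$. Integrals are over
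$\ps_\alpha$ unless another domain is shown.

\step{1}{Given $\delta>0$, there are locally Lipschitz functions
$h:\ps_\alpha\to[0,1]$ and $u:\ps_\alpha\to[k_m,C]$ such that, for
$Z=\partial_r-u\,\partial_\ph$,}
\begin{equation}
 \int|h-f|\,d\mu<\delta,\qquad
 \int\big(|Zh|+|\nabla u|\big)\,dx\le CK_\alpha.
 \label{approx}
\end{equation}
Pick $g\in C^1_c(\ps_\alpha)$ with $0\le g\le1$ and
$\int|g-f|\,d\mu<\delta$. Then pick $m\ge1$ with
$\lambda^{-m}\int|\nabla g|\,dx\le1$. Let $N(x)\ge m$ be the time of the
$m$-th return of $x$ to $\ps_\alpha$. By recurrence (used only here),
the map $T^N:x\mapsto T^{N(x)}x$ is defined a.e.\ on $\ps_\alpha$ and
preserves $\mu$. As $f\circ T^N=f$,
\[
 \int|g\circ T^N-f|\,d\mu=\int|g-f|\,d\mu<\delta.
\]
On $U_n\cap\ps_\alpha$, let $G=g\circ T^N$ where $N\le n$, and $G=0$
elsewhere. The first $n$ scatterers hit are locally constant on $U_n$,
so $G$ is $C^1$. Take $P$ and $u$ from Lemma \ref{lemma-field} and set
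$h=PG$. If we let $\eps\to0$ and then $n\to\infty$, $h$ tends to
$g\circ T^N$ a.e. So the first inequality in (\ref{approx}) holds for
suitable $n$ and $\eps$. By Lemma \ref{lemma-field}(a),
\[
 |Zh|\le|ZP|+C\lambda^{-m}\,c\cdot
 \Big(\frac{|\nabla g|}{c}\circ T^N\Big).
\]
Since $T^N$ preserves $c\,dx$, the last term has integral
$C\lambda^{-m}\int|\nabla g|\,dx\le C$. Lemma \ref{lemma-field}(b) now
gives the second inequality.

\step{2}{The bound on $Zh$ survives mollification.} Let
$\theta(z)=\eta^{-2}\theta_1(z/\eta)$, where $\theta_1$ is a fixed
smooth probability density supported in the unit disc. Let
$\Omega_\eta=\{x\in\ps_\alpha:|\ph|<\pi/2-2\eta\}$. Convolutions are
taken in $(r,\ph)$, periodically in $r$. For $x\in\Omega_\eta$, one
integration by parts gives
\begin{align*}
 &\big((Zh)*\theta\big)(x)-Z(h*\theta)(x)
 =\int\big(u(x)-u(y)\big)\,\partial_\ph h(y)\,\theta(x-y)\,dy\\
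 &\qquad=\int h(y)\Big[\partial_\ph u(y)\,\theta(x-y)
   +\big(u(x)-u(y)\big)(\partial_\ph\theta)(x-y)\Big]dy.
\end{align*}
Here $|h|\le1$. For $|z|\le\eta$ we have
$\int_{\Omega_\eta}|u(x)-u(x-z)|\,dx\le|z|\int|\nabla u|\,dx$, and
$\int_{\R^2}|z|\,|\nabla\theta(z)|\,dz$ does not depend on $\eta$.
Therefore
\begin{equation}
 \int_{\Omega_\eta}|Z(h*\theta)|\,dx
 \le\int|Zh|\,dx+C\int|\nabla u|\,dx\le CK_\alpha.
 \label{moll}
\end{equation}

\step{3}{Future and past together control the gradient.} Apply Step 1 to
$f\circ I$ and compose the resulting functions with $I$. We obtain
$\tilde h$ and $\tilde u$ that satisfy (\ref{approx}), and so
(\ref{moll}), for the field
$\tilde Z=\partial_r+\tilde u\,\partial_\ph$. Since
$k_m\le u,\tilde u\le C$, every $C^1$ function $F$ obeys
$|\nabla F|\le C(|ZF|+|\tilde ZF|)$. Taking $F=f*\theta$, we get
\[
 \int_{\Omega_\eta}|\nabla(f*\theta)|\,dx\le CK_\alpha
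 +C\int_{\Omega_\eta}\Big(|(f-h)*\nabla\theta|
   +|(f-\tilde h)*\nabla\theta|\Big)dx.
\]
For fixed $\eta$, the last integral tends to zero with $\delta$. Hence
$\int_{\Omega_\eta}|\nabla(f*\theta)|\,dx\le CK_\alpha$ for all small
$\eta$. As $\eta\to0$, $f*\theta\to f$ in $L^1_{\rm loc}$, and the claim
follows from the lower semicontinuity of the total variation
\cite[\S3.1]{afp}.
\qed

\proofof{Proposition \ref{prop-zero}} Let $\nu=|Df|$, and write
$(\partial_\ph f,-\partial_rf)=w\,\nu$ with $w$ a Borel field of unit
vectors. (When $f$ is an indicator, $\nu$ is the length on the boundary
of the set and $w$ is the tangent.) If $\rho$ is $C^2$ on an open set
and $\psi$ is $C^1$ with compact support in that set, the definition of
$Df$ gives
\begin{equation}
 \int\psi\,d\rho(w)\,d\nu
 =\int f\,(\partial_r\psi\,\partial_\ph\rho
   -\partial_\ph\psi\,\partial_r\rho)\,dx
 =\int f\,d\psi\wedge d\rho.
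 \label{current}
\end{equation}
Only $d\rho$ enters, so $\rho$ may also be circle-valued. Fix $\alpha$
and let $E$ be the set of points of $\ps_\alpha$ at which $w$ is
increasing. We show that $\nu(E)=0$.

\step{1}{$\nu(E\setminus U_n)=0$ for every $n$.} The complement of $U_n$
is covered by countably many curves $\{\rho=0\}$. Here
$\rho=(\ph-\phi(r))\circ T^j$ is defined on an open set, $j<n$, and
$\phi$ is one of the graphs that contain $\si$. Because $\phi'<0$, Lemma
\ref{lemma-lin}(b) shows that $d\rho(v)\ne0$ for every nonzero
increasing $v$. It thus suffices to prove that $d\rho(w)=0$ at
$\nu$-a.e.\ point of $\{\rho=0\}$.

Take $\zeta\in C_c^1(\R)$ with $\zeta(0)=1$, and use
$\psi\,\zeta(\rho/\eps)$ as the test function in (\ref{current}). Since
$d\rho\wedge d\rho=0$,
\[
 \int\psi\,\zeta(\rho/\eps)\,d\rho(w)\,d\nu
 =\int f\,\zeta(\rho/\eps)\,d\psi\wedge d\rho.
\]
Let $\eps\to0$. The curve $\{\rho=0\}$ has zero area, so dominated
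convergence yields $\int_{\{\rho=0\}}\psi\,d\rho(w)\,d\nu=0$. As $\psi$
is arbitrary, the claim is proved.

\step{2}{$\nu(E\cap U_n)\to0$ as $n\to\infty$.} The map $T^n$ is an
orientation-preserving $C^2$ diffeomorphism of $U=U_n\cap\ps_\alpha$
onto $T^nU$, and $f\circ T^n=f$. For $\psi\in C^1_c(T^nU)$, we apply
(\ref{current}) twice, with a change of variables in between:
\begin{align*}
 \int\psi\,dr(w)\,d\nu&=\int f\,d\psi\wedge dr
 =\int f\,d(\psi\circ T^n)\wedge d(r\circ T^n)\\
 &=\int(\psi\circ T^n)\,dr(DT^nw)\,d\nu.
\end{align*}
The supremum over $|\psi|\le1$ gives
$\int_U|dr(DT^nw)|\,d\nu\le\nu(T^nU)$. On $E\cap U_n$ the integrand is
at least $\lambda^n/C$, by Lemma \ref{lemma-lin}(b). Hence, by
Proposition \ref{prop-bv} and (\ref{growth}),
\[
 \nu(E\cap U_n)\le C\lambda^{-n}\nu(T^nU)
 \le C\lambda^{-n}\sum_{\beta\in\nh_n(\alpha)}K_\beta\longrightarrow0.
\]

The two steps prove that $\nu(E)=0$. Replacing $f$ by $f\circ I$
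reverses the sign of the product of the components of $w$. So the same
argument shows that the part of $\ps_\alpha$ where this product is
nonpositive is $\nu$-null too. Thus $\nu(\ps_\alpha)=0$.
\qed

\proofof{Theorem \ref{thm-erg}} Let $f$ be the indicator of an invariant
set. By Proposition \ref{prop-zero}, $f$ is a.e.\ constant on each of
the connected sets $\ps_\alpha$. Given two scatterers, choose a line
that meets both and is tangent to no scatterer; this is possible because
the tangent lines form a null set. Between the two, the line crosses
finitely many scatterers. If $\Sc_\beta$ and $\Sc_\gamma$ are
consecutive along it, $T$ maps a nonempty open subset of $\ps_\beta$
into $\ps_\gamma$, so $f$ takes the same value on $\ps_\beta$ and
$\ps_\gamma$. Therefore $f$ is a.e.\ constant on $\ps$.
\qed

\begin{remark}
The argument also proves Sinai's theorem for finite-horizon billiards on
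the torus. One lifts an invariant set to the plane and, in Step 1 of
Proposition \ref{prop-bv}, counts returns modulo the lattice of periods.
These returns occur by Poincar\'e's theorem.
\end{remark}

\end{document}
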